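# A pathwise proof that marginal join-the-shortest-queue converges to the reflected infinite Atlas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Budhiraja and Loeser proved that the ranked lengths of $n$ critically loaded queues, fed by a thin join-the-shortest-queue stream, converge to the reflected infinite Atlas model. We derive their theorem from one deterministic lemma, Donsker's theorem and elementary estimates on the input noise. The proof needs no fixed-dimension limit theorem for interacting queues, oblique reflection, collision local times or change of measure. It works under a weaker hypothesis, and it constructs the limit as a unique strong solution.

## 1. Statement and previous work

### The model

Fix $a>b>0$. Take $n>a$ and put $\lambda_n=n-a/\sqrt n$. For a finite vector $x$, or a sequence tending to infinity, write $x_{(1)}\le x_{(2)}\le\cdots$ for its ranked entries.

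Let $Q^n$ be the following Markov chain on $\mathbb Z_+^n$, and put $X^n=Q^n/\sqrt n$. Queue $i$ gains a job at rate $\lambda_n+b\sqrt n\,r_i^n(X^n)$. If nonempty, it loses a job at rate $n$. The routing rule $r^n$ is any Borel function satisfying

$$
\mathbf 1\{x_i<x_k\text{ for all }k\ne i\}\le r_i^n(x)\le \mathbf 1\{x_i=x_{(1)}\}. \tag{1}
$$

This covers the lexicographic rule described in [BBL]. It also covers the rule in their displayed state equation, which gives the extra rate to every shortest queue.

Put $X^n_\uparrow=(X^n_{(i)})_i$ and $Z_i^n=X^n_{(i)}-X^n_{(i-1)}$, with $X^n_{(0)}=0$. After ranking and taking gaps, we pad all vectors with zeros and regard them as elements of $\mathbb R_+^\infty$, with the product topology.

Let

$$
\Lambda_0=\Big\{x:\ 0\le x_1\le x_2\le\cdots,\quad \sum_i e^{-cx_i^2}<\infty\text{ for all }c>0\Big\}.
$$

Let $\xi$ be a random element of $\Lambda_0$. Let $B_1,B_2,\dots$ be independent standard Brownian motions, independent of $\xi$. The *reflected infinite Atlas model* is

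$$
X_i(t)=\xi_i+\sqrt2B_i(t)+b\int_0^t\mathbf 1\{X_i(s)=\inf_kX_k(s)\}\,ds+L_i(t)\ \ge 0,\qquad i\ge1. \tag{2}
$$

Here $L_i$ is continuous and nondecreasing, starts at $0$, and increases only when $X_i=0$. Define $X_\uparrow$ and $Z$ from $X$ as above.

**Theorem 1.**

**(a)** *Almost surely, (2) has exactly one solution path $X$. It is adapted to the completed filtration of $(\xi,B)$, and $X_i(t)\to\infty$ as $i\to\infty$ for all $t$. In particular, $X$ can be ranked, and every weak solution with the same initial law has the law of $X$.*

**(b)** *Suppose that $X^n(0)\Rightarrow\xi$ and that*

$$
\lim_{N\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\sum_{i=N}^n e^{-cX_i^n(0)^2}>\delta\Big)=0\qquad\text{for all }c,\delta>0. \tag{3}
$$

*Then $(X^n,X^n_\uparrow,Z^n)\Rightarrow(X,X_\uparrow,Z)$ in $D([0,\infty),(\mathbb R_+^\infty)^3)$.*

### Previous results

The main theorem of Banerjee, Budhiraja and Loeser [BBL, Theorem 2.2] is the convergence of $(X^n_\uparrow,Z^n)$ under (3) with $e^{-cx}$ in place of $e^{-cx^2}$. Since $e^{-cx^2}\le e^ce^{-cx}$, Theorem 1 contains it.

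Theirs is the only earlier proof I know. It has four parts:

1. A Girsanov construction of (2), following Pal and Pitman [PP].
2. A coupling of the $n$-queue system with a system of $N$ queues, for fixed $N$.
3. An adaptation of the fixed-$N$ limit theorem of Banerjee, Budhiraja and Estevez [BBE]. Its limit is an obliquely reflected Brownian motion, which is matched to the finite Atlas model by Tanaka's formula.
4. The limit $N\to\infty$, through Sarantsev's comparison and approximation theorems [S1, S2], extended to a reflecting wall.

For a fixed number of queues, Atar and Ichiba [AI] gave a different proof that also allows general service times. They identify limits through a stochastic differential inclusion and obtain strong solutions by the Yamada–Watanabe theorem. I borrow three ideas from them: keep the labels, dispose of ties only in the limit, and prove uniqueness by a squared-distance computation. For reflection terms, that computation goes back to Tanaka [T]. Their theorem could replace part 3 above, but parts 1, 2 and 4 would remain.

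Strong solutions of infinite rank-based systems without a wall were obtained in [IKS], for a smaller class of initial configurations.

### What is new

We isolate two almost sure properties of the Brownian input. Given these, a single deterministic lemma yields existence, uniqueness and convergence directly for infinitely many particles. This replaces all four parts above.

The proof also gives more than [BBL, Theorem 2.2]:

- The labelled queues converge.
- The limit is a strong solution and is unique path by path.
- The hypothesis is strictly weaker. For every $\xi$ in $\Lambda_0$, the choice $Q_i^n(0)=\lceil\sqrt n\,\xi_i\rceil$ satisfies (3). For $\xi_i=(\log i)^{2/3}$, it violates the condition of [BBL].

The separate weak well-posedness result [BBL, Theorem 2.1] also allows negative drift. That case does not arise in the convergence theorem and is not treated here.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 recovers two companion theorems of [BBL].

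### Tools

We use only textbook results: Arzelà–Ascoli, Doob's inequalities, Donsker's theorem for Poisson processes, Prokhorov's theorem, Skorokhod's representation theorem, and the one-dimensional reflection map [EK, KS]. For càdlàg $f$ with $f(0)\ge0$, this map is

$$
\Gamma f=f+\ell,\qquad \ell(t)=\sup_{s\le t}\max(-f(s),0).
$$

It is $2$-Lipschitz in the supremum norm on each $[0,T]$. For continuous $f$, Skorokhod's lemma says that $\ell$ is the unique continuous nondecreasing function with $\ell(0)=0$, $f+\ell\ge0$ and $\int(f+\ell)\,d\ell=0$.

Hence (2) is the equation

$$
x_i=\Gamma\Big(w_i+b\int_0^{\cdot}\mathbf 1\{x_i(s)=\inf_kx_k(s)\}\,ds\Big),\qquad i\ge1, \tag{4}
$$

with input $w=W$, where $W_i=\xi_i+\sqrt2B_i$.

Below, convergence of deterministic paths is locally uniform, and $|E|$ denotes the Lebesgue measure of a set $E$.

## 2. Good inputs

Call a sequence $w=(w_i)$ of continuous paths with $w_i(0)\ge0$ *good* if it has the following two properties.

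- **(G1)** For every $T$, $\min_{t\le T}w_i(t)\to\infty$ as $i\to\infty$.
- **(G2)** For $i\ne k$ and every $g$ of locally bounded variation, $|\{t:w_i(t)-w_k(t)=g(t)\}|=0$.

**Lemma 2.** *$W$ is almost surely good.*

Both properties are known. The first is as in [PP], and Balka and Peres [BP] prove much more than the second. We include the short proofs.

*Proof.* Given $\xi$, the probability that $\min_{t\le T}W_i(t)\le\xi_i/2$ is at most $e^{-\xi_i^2/(16T)}$. This is summable and $\xi_i\to\infty$, so Borel–Cantelli gives (G1).

For (G2), fix $i\neq k$ and an integer $T$. Put $f=W_i-W_k$ and

$$
E_h=\{t\le T:|f(t+h)-f(t)|\le h^{3/4}\}.
$$

The increment is $N(0,4h)$, so $\mathbb E|E_h|\le Th^{1/4}$. Hence almost surely $|E_h|\to0$ along $h=2^{-p}$.

Fix such a path. Let $g$ have variation $v<\infty$ on $[0,T+1]$, and put $E=\{t\le T:f(t)=g(t)\}$. If $t$ and $t+h$ both lie in $E$, then $f$ and $g$ have the same increment over $[t,t+h]$. Since $\int_0^T|g(t+h)-g(t)|\,dt\le hv$, Markov's inequality gives

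$$
|E\cap(E-h)|\le|E_h|+h^{1/4}v\longrightarrow0 .
$$

The left side tends to $|E|$, by continuity of translation in $L^1$. So $|E|=0$. ∎

Goodness is used through the following observation. Suppose that $w$ is good and $x_i=\Gamma(w_i+j_i)$, where each $j_i$ is continuous and nondecreasing with $j_i(0)=0$. Then $x_i-w_i$ is nonnegative and nondecreasing, so (G1) and (G2) give

$$
\min_{t\le T}x_i(t)\xrightarrow[i\to\infty]{}\infty\ \text{ for every }T,\qquad\text{and}\qquad\text{the }x_i(t)\text{ are distinct for a.e. }t. \tag{5}
$$

## 3. The deterministic lemma

For a path $x$ with $n$ coordinates and $m\in\mathbb N$, let

$$
\nu_m(x)=\max\{i\le n:\inf_{t\le m}x_i(t)\le m\},\qquad\max\emptyset=0.
$$

This is the largest label that gets as low as level $m$ by time $m$.

**Lemma 3.** *Let $w$ be good.*

**(a)** *Equation (4) has at most one solution.*

**(b)** *For $n$ in an infinite subset of $\mathbb N$, suppose that*

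$$
x_i^n=\Gamma(w_i^n+j_i^n),\qquad j_i^n(t)=b\int_0^tr_i^n\big(x^n(\tau_n(s))\big)\,ds,\qquad i\le n. \tag{6}
$$

*Here the $w_i^n$ are càdlàg, $r^n$ satisfies (1), and $\tau_n$ is either the identity or $s\mapsto\lfloor ns\rfloor/n$. Assume that $w_i^n\to w_i$ for every $i$, and that $\sup_n\nu_m(x^n)<\infty$ for every $m$. Then (4) has a solution $x$, and $x_i^n\to x_i$ and $x^n_{(i)}\to x_{(i)}$ for every $i$.*

*Proof of (a).* Let $x$ and $x'$ be solutions, with reflection terms $\ell_i$ and $\ell_i'$. By (5), for almost every $s$ they have unique minimizing labels $I(s)$ and $I'(s)$. Also by (5), these labels are bounded on $[0,t]$. Let $N$ be any bound.

Each $x_i-x_i'$ is continuous, has locally bounded variation, and starts at $0$. Therefore

$$
\begin{aligned}
\frac12\sum_{i\le N}\big(x_i(t)-x_i'(t)\big)^2
&=b\int_0^t\big[(x_I-x_{I'})+(x'_{I'}-x'_I)\big]\,ds\\
&\quad-\sum_{i\le N}\int_0^t\big(x_i'\,d\ell_i+x_i\,d\ell_i'\big)\ \le\ 0.
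\end{aligned}
$$

The inequality holds because $I$ minimizes $x$, $I'$ minimizes $x'$, and both solutions are nonnegative. Since $N$ can be arbitrarily large, $x=x'$.

*Proof of (b).* The functions $j_i^n$ are $b$-Lipschitz and start at $0$. By Arzelà–Ascoli and diagonalization, every subsequence has a further subsequence along which $j_i^n\to j_i$ for all $i$. Along it,

$$
x_i^n\to x_i:=\Gamma(w_i+j_i),
$$

and $x$ satisfies (5).

*The ranks converge.* Fix $K$ and $T$. Choose an integer $m\ge T$ with $m>\max_{i\le K,\,t\le T}x_i(t)$, and then $N\ge\max(K,\sup_n\nu_m(x^n))$. For large $n$ and all $t\le T$, the first $K$ coordinates of $x^n(t)$ and $x(t)$ are below $m$, while the coordinates with labels above $N$ are at least $m$. So the $K$ lowest values of each vector are found by sorting its first $N$ coordinates. Sorting is $1$-Lipschitz in the maximum norm. Hence $x^n_{(K)}\to x_{(K)}$ uniformly on $[0,T]$, and $x_{(K)}$ is continuous.

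*The drifts converge.* Fix $s$ at which the $x_i(s)$ are distinct, and put $s_n=\tau_n(s)$, so that $s_n\to s$.

- If $x_i(s)>x_{(1)}(s)$, then eventually $x_i^n(s_n)>x^n_{(1)}(s_n)$. By (1), $r_i^n(x^n(s_n))=0$.
- Otherwise $x_i(s)<x_{(2)}(s)$, so eventually $x_i^n(s_n)<x^n_{(2)}(s_n)$. By (1), $r_i^n(x^n(s_n))=1$.

By (5) and bounded convergence, $j_i(t)=b\int_0^t\mathbf 1\{x_i(s)=x_{(1)}(s)\}\,ds$. Thus $x$ solves (4). By (a), $x$ does not depend on the subsequence, so the whole sequence converges. ∎

## 4. Proof of Theorem 1

### Part (a)

Let $w$ be good. In (6), take $w_i^n=w_i$, $r_i^n(x)=\mathbf 1\{x_i=x_{(1)}\}$ and $\tau_n(s)=\lfloor ns\rfloor/n$. Then (6) is an explicit Euler scheme: it defines $x^n$ successively on the intervals $[k/n,(k+1)/n]$, and $x^n(t)$ is a Borel function of $w|_{[0,t]}$.

Since $x_i^n\ge w_i$, (G1) bounds $\nu_m(x^n)$ uniformly in $n$. By Lemma 3, equation (4) has the unique solution $\Phi(w)=\lim_nx^n$. By Lemma 2 and (5), $X=\Phi(W)$ has the stated properties. Every weak solution equals $\Phi$ of its own input almost surely, so its law is determined by that of $\xi$.

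### Part (b)

**Step 1: the queues satisfy (6).** Let $A_i$ and $S_i$ be independent Poisson processes of rates $\lambda_n$ and $n$, independent of $Q^n(0)$. They count ordinary arrivals and potential services. Let $P_i$ count the extra arrivals. We obtain it from a further independent Poisson process of rate $b\sqrt n$, by keeping a point at time $t$ with probability $r_i^n(X^n(t-))$.

Potential services at an empty queue are lost, so $Q_i^n=\Gamma(Q_i^n(0)+A_i+P_i-S_i)$. Put

$$
V_i^n=\frac{A_i-S_i}{\sqrt n},\qquad J_i^n=b\int_0^\cdot r_i^n(X^n(s))\,ds,\qquad R_i^n=\frac{P_i}{\sqrt n}-J_i^n .
$$

Then

$$
X_i^n=\Gamma(W_i^n+J_i^n),\qquad W_i^n=X_i^n(0)+V_i^n+R_i^n. \tag{7}
$$

This is (6) with $\tau_n(s)=s$.

The martingale $R_i^n$ satisfies $\mathbb E[R_i^n(T)^2]\le bT/\sqrt n$, so it tends to $0$ by Doob's inequality. The walks $V_i^n$ are independent, with drift $-a/n$ and variance rate tending to $2$. By Donsker's theorem, $W^n\Rightarrow W$ in $D([0,\infty),\mathbb R)^{\mathbb N}$.

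**Step 2: $\nu_m(X^n)$ is tight for each $m$.** The martingale $M_i(t)=V_i^n(t)+at/n$ is a compensated sum of jumps $\pm n^{-1/2}$, each sign occurring at rate at most $n$. Since $e^z-1-z\le z^2$ for $|z|\le1$, the process $\exp(-\theta M_i(t)-2\theta^2t)$ is a supermartingale for $0\le\theta\le\sqrt n$. For $y>0$, the maximal inequality with $\theta=\min(y/(4m),\sqrt n)$ gives

$$
\mathbb P\Big(\inf_{t\le m}M_i(t)\le-y\ \Big|\ X^n(0)\Big)\le e^{-\theta y+2m\theta^2}\le e^{-y^2/(8m)}+e^{-2mn}.
$$

Write $u=X_i^n(0)$. On $[0,m]$ we have $X_i^n\ge u+V_i^n\ge u+M_i-m$. If $u\ge4m$, reaching level $m$ therefore requires $\inf_{t\le m}M_i(t)\le-u/2$. Hence

$$
\mathbb P\Big(\inf_{t\le m}X_i^n(t)\le m\ \Big|\ X^n(0)\Big)\le e^me^{-u^2/(32m)}+e^{-2mn}.
$$

This also holds for $u<4m$, since the right side then exceeds $1$. A union bound gives

$$
\mathbb P\big(\nu_m(X^n)\ge N\big)\le\mathbb P\Big(\sum_{i=N}^ne^{-X_i^n(0)^2/(32m)}>\delta\Big)+e^m\delta+ne^{-2mn}.
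$$

Let $n\to\infty$, then $N\to\infty$, then $\delta\to0$. By (3), $\nu_m(X^n)$ is tight.

**Step 3: apply Lemma 3.** Each $J_i^n$ is $b$-Lipschitz and starts at $0$. With Steps 1 and 2, this shows that

$$
\big(W^n,\ J^n,\ (\nu_m(X^n))_{m\ge1}\big)
$$

is tight in the product topology. By the theorems of Prokhorov and Skorokhod, every subsequence has a further subsequence along which these triples can be realized so as to converge almost surely. Define $X^n$ on the new space by the first identity in (7). The identities expressing $J^n$ and $\nu_m$ through $X^n$ still hold almost surely, because the joint laws are unchanged.

The limit of $W^n$ has the law of $W$, and we call it $W$. It is almost surely good. It is continuous, so each $W_i^n\to W_i$ locally uniformly. Each sequence $\nu_m(X^n)$ converges, so it is bounded.

Lemma 3 now shows that, almost surely, every coordinate of $X^n$ and $X^n_\uparrow$ converges locally uniformly to the corresponding coordinate of $X=\Phi(W)$ and $X_\uparrow$. Taking differences gives the same for $Z^n$. This implies convergence in $D([0,\infty),(\mathbb R_+^\infty)^3)$. The limit law does not depend on the subsequence, so Theorem 1 is proved. ∎

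## 5. Two companion results

This section is not needed for Theorem 1. It recovers Theorems 2.4 and 2.3 of [BBL].

Put $\gamma_i=\lambda_n+b\sqrt n\,\mathbf 1\{i=1\}$. The *system with pauses* is the chain $Y^n$ on

$$
\{y\in\mathbb Z^n:0\le y_1\le\dots\le y_n\}
$$

in which $y_i$ increases by one at rate $\gamma_i$ and decreases by one at rate $n$. Moves that leave this set are suppressed.

**Theorem 4.** *If $Y^n(0)/\sqrt n$ satisfies the hypotheses of Theorem 1(b), then $Y^n/\sqrt n$ and its gaps converge jointly in distribution to $(X_\uparrow,Z)$.*

*Proof.* As in [BBL], we label the system by slowing down tied queues. Let $\kappa_i(t)$ be the number of queues with the same length as queue $i$, including $i$ itself. In Step 1, start from $Y^n(0)$, take $r^n$ to be the lower bound in (1), and keep each point of $A_i$ and $S_i$ only with probability $1/\kappa_i(t-)$.

A block of equal queues then gains a job at total rate $\lambda_n$, plus $b\sqrt n$ if it consists of the unique shortest queue. If nonempty, it loses a job at total rate $n$. So the ranked process has the law of $Y^n$.

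Equation (7) holds with $V_i^n$ replaced by $\widetilde M_i-\frac an\int_0^\cdot\kappa_i^{-1}ds$, where $\widetilde M_i$ is the compensated thinned walk. Step 2 is unchanged, since it used only that the jump rates are at most $n$ and the drift is at least $-a/n$.

It remains to show that $\widetilde M_i-M_i\to0$. Then $W^n\Rightarrow W$ and Step 3 applies. The difference is a martingale, and

$$
\mathbb E\big[(\widetilde M_i-M_i)(T)^2\big]\le2\,\mathbb EH_i,\qquad H_i=|\{t\le T:\kappa_i(t)>1\}|\le T.
$$

So it suffices to prove that $H_i\to0$ in probability.

Write $X_i^n=X_i^n(0)+\widetilde M_i+G_i$. Here $G_i$ consists of the drift, the term $P_i/\sqrt n$, and the reflection term. We have $\mathbb E\sup_{t\le T}\widetilde M_i(t)^2\le8T$ and $\mathbb EP_i(T)/\sqrt n\le bT$. The reflection term is at most $\sup_{t\le T}|\widetilde M_i(t)|+T$ on $[0,T]$. Hence the expected variation of $G_i$ on $[0,T]$ is bounded in $n$, and $\sup_{t\le T}X_i^n(t)$ is tight.

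Fix $k\ne i$. The process $F=X_i^n-X_k^n$ makes nearest-neighbour steps on $n^{-1/2}\mathbb Z$. With $\operatorname{sgn}0=0$, summing over its jumps gives

$$
n^{-1/2}\,\#\{\text{jumps of }F\text{ from }0\text{ by time }T\}=|F(T)|-|F(0)|-\int_0^T\operatorname{sgn}F(s-)\,dF(s).
$$

By the bounds above, the right side has expectation at most a constant $C$ independent of $n$. While $F=0$, it jumps at rate at least $\lambda_n/\kappa_i$. Therefore

$$
\mathbb E\int_0^T\kappa_i^{-1}\mathbf 1\{X_i^n=X_k^n\}\,ds\le C\sqrt n/\lambda_n\longrightarrow0. \tag{8}
$$

For an integer $m\ge T$, consider the event $\{\sup_{t\le T}X_i^n(t)\le m,\ \nu_m(X^n)\le N\}$. By taking $m$ and then $N$ large, we can make its probability arbitrarily close to $1$, uniformly in large $n$. On this event, only labels at most $N$ can tie with $i$ during $[0,T]$. Hence $\kappa_i\le N$ there, and

$$
H_i\le N\sum_{k\le N,\ k\ne i}\int_0^T\kappa_i^{-1}\mathbf 1\{X_i^n=X_k^n\}\,ds.
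$$

By (8), $H_i\to0$ in probability. ∎

**Corollary 5.** *For every $a>b$, the law $\mu_{a,b}=\mathrm{Exp}(a-b)\otimes\mathrm{Exp}(a)\otimes\mathrm{Exp}(a)\otimes\cdots$ is stationary for $Z$.*

*Proof.* In [BBL], the stationary law of $Y^n$ is found by solving the traffic equations of a Jackson network. It can also be read off directly, because $Y^n$ satisfies detailed balance for the weights

$$
\prod_{i=1}^n(\gamma_i/n)^{y_i}=\prod_{i=1}^n\rho_i^{\,y_i-y_{i-1}},\qquad\rho_i=\prod_{k=i}^n\frac{\gamma_k}{n},\quad y_0=0.
$$

We have $\rho_1\le e^{-(a-b)/\sqrt n}<1$, and $1-a/\sqrt n\le\rho_i<1$ for $i\ge2$. So $Y^n$ has a stationary law with independent geometric gaps $U_i$, where $\mathbb P(U_i\ge k)=\rho_i^k$. Start $Y^n$ from this law.

For fixed $i$, $\sqrt n(1-\rho_i)\to a-b\mathbf 1\{i=1\}$. Thus the scaled gaps converge in law to $\mu_{a,b}$. By the strong law of large numbers, the partial sums of a $\mu_{a,b}$-distributed sequence lie in $\Lambda_0$ almost surely.

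For large $n$ and all $2\le i\le n$, we have $\mathbb P(U_i\ge\sqrt n)\ge e^{-2a}$. Hence, for $c>0$,

$$
\mathbb Ee^{-cU_i/\sqrt n}\le q:=1-e^{-2a}(1-e^{-c})<1,\qquad\text{and so}\qquad\mathbb E\sum_{i=N}^ne^{-cY_i^n(0)/\sqrt n}\le\frac{q^{N-1}}{1-q}.
$$

Markov's inequality and $e^{-cx^2}\le e^ce^{-cx}$ give (3). By Theorem 4, the stationary scaled gap processes converge to $Z$ started from $\mu_{a,b}$. Therefore this process is stationary. ∎

## References

[AI] R. Atar and T. Ichiba, *Rank-based stochastic differential inclusions and diffusion limits for a load-balancing model*, Math. Oper. Res., doi:10.1287/moor.2024.0702; arXiv:2409.15121.

[BBE] S. Banerjee, A. Budhiraja and B. Estevez, *Load balancing in parallel queues and rank-based diffusions*, Math. Oper. Res., doi:10.1287/moor.2023.0050; arXiv:2302.10317.

[BBL] S. Banerjee, A. Budhiraja and E. Loeser, *Rank based routing in large server systems under extreme congestion*, arXiv:2605.17677 (2026).

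[BP] R. Balka and Y. Peres, *Restrictions of Brownian motion*, C. R. Math. Acad. Sci. Paris 352 (2014), 1057–1061.

[EK] S. Ethier and T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[IKS] T. Ichiba, I. Karatzas and M. Shkolnikov, *Strong solutions of stochastic equations with rank-based coefficients*, Probab. Theory Related Fields 156 (2013).

[KS] I. Karatzas and S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[PP] S. Pal and J. Pitman, *One-dimensional Brownian particle systems with rank-dependent drifts*, Ann. Appl. Probab. 18 (2008); arXiv:0704.0957.

[S1] A. Sarantsev, *Infinite systems of competing Brownian particles*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017); arXiv:1403.4229.

[S2] A. Sarantsev, *Comparison techniques for competing Brownian particles*, J. Theoret. Probab. 32 (2019); arXiv:1305.1653.

[T] H. Tanaka, *Stochastic differential equations with reflecting boundary condition in convex regions*, Hiroshima Math. J. 9 (1979), 163–177.
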